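\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\K}{\mathbb{K}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\conv}{conv}
\newcommand{\cf}{{\it cf.}}

\title[Systolic inequalities on Finsler M\"obius bands]{A short proof of the optimal systolic inequalities on Finsler M\"obius bands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the sharp lower bounds, due to Sabourau and Yassine, for the Holmes--Thompson volume of a Finsler M\"obius band with given systole and height. One construction covers both narrow and wide bands. It rests on the fact that stretching a Finsler metric by a factor~$c$ along a $1$-Lipschitz function multiplies its volume by at most~$c$. The systolic inequality on symmetric Finsler Klein bottles follows.
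\end{abstract}

\maketitle

\section{Introduction}

The \emph{systole} $\sys(M)$ of a surface~$M$ is the infimum of the lengths of its noncontractible loops. For Riemannian metrics, the best lower bound for the area in terms of the systole was found by C.~Loewner on the torus, by P.~Pu on the projective plane, \cf~\cite{Pu52} for both, and by C.~Bavard~\cite{Ba86} on the Klein bottle. Pu and C.~Blatter~\cite{Bl62} also studied the M\"obius band, one conformal class at a time. All these works start from the uniformization theorem.

\medskip

This tool is not available for Finsler metrics, which are always reversible in this article and are measured with the Holmes--Thompson volume~$\vol_{HT}$, \cf~Section~\ref{sec:prelim}. Nevertheless, S.~Ivanov showed that Pu's inequality persists.

\begin{theorem}[{\cite{Iv02}, \cite[Theorem~3]{Iv11}}] \label{thm:ivanov}
Every Finsler metric on the projective plane satisfies
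\[
\vol_{HT}(\RP^2) \geq \frac{2}{\pi} \, \sys(\RP^2)^2 .
\]
\end{theorem}

S.~Sabourau~\cite{Sa10} obtained the same constant on the torus. See~\cite{BG24} for a survey of Finsler tori, and~\cite{IMV26} for inequalities on metric surfaces with the Hausdorff measure.

\medskip

A M\"obius band~$\M$ can be arbitrarily thin, so a second invariant is needed. The \emph{height}~$h(\M)$ is the infimum of the lengths of the arcs from~$\partial\M$ to~$\partial\M$ that cannot be deformed into~$\partial\M$ with their endpoints fixed. Our purpose is to reprove the following theorem of S.~Sabourau and Z.~Yassine.

\begin{theorem}[\cite{SY16}] \label{thm:main}
Every Finsler M\"obius band~$\M$ with systole~$s$ and height~$h$ satisfies
\begin{equation} \label{eq:main}
\vol_{HT}(\M) \geq \frac{1}{\pi} \, s \, \bigl( h+\min\{s,h\} \bigr).
\end{equation}
Equivalently, with $\lambda=h/s$, the ratio $\vol_{HT}(\M)/(sh)$ is at least~$\frac{2}{\pi}$ if $\lambda \leq 1$, and at least $\frac{1}{\pi}\frac{\lambda+1}{\lambda}$ if $\lambda>1$. For no value of $\lambda \in (0,+\infty)$ can the bound be improved.
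\end{theorem}

Collapsing~$\partial\M$ to a point and applying Theorem~\ref{thm:ivanov} gives the lower bound $\frac{2}{\pi}\min\{s,h\}^2$, which is sharp only when $\lambda=1$. The proof in~\cite{SY16} starts from this case and treats the other two separately. For wide bands ($\lambda>1$), it removes a collar, whose volume is estimated by passing from the systolic inequality on the torus to a Finsler version of Keen's inequality, and then to cylinders. For narrow bands ($\lambda<1$), it doubles~$\M$ into a Klein bottle and cuts out new M\"obius bands, to show that the inequality is stable under halving and averaging the values of~$\lambda$. It concludes by the density of the dyadic rationals.

\medskip

We change the metric instead of the surface. Take a $1$-Lipschitz function~$f$ measuring the position across the band. If the band is narrow, replace its metric~$F$ with
\[
\max \bigl\{ F, \tfrac{s}{h} \, |df| \bigr\}.
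\]
The systole and the height are now at least~$s$. A comparison of triangles in each cotangent plane shows that the volume has been multiplied by at most~$s/h$, and~\eqref{eq:main} follows. If the band is wide, the additional volume is supplied by the outer level curves of~$f$.

As in~\cite{SY16}, we take Theorem~\ref{thm:ivanov} as known. It is the only systolic inequality we use, and no statement of~\cite{SY16} is assumed. Two ideas do come from that paper: the division of a wide band into a projective part and a collar, and the sup-norm examples, of which Section~\ref{sec:extremal} gives a smooth version. The stretching estimate is elementary and may well be known in convex geometry, but we are not aware of an earlier use of it for this problem.

\medskip

The inequality~\eqref{eq:main} is proved in Section~\ref{sec:mobius}, from the two estimates of Section~\ref{sec:estimates}. In Section~\ref{sec:klein}, we deduce the companion result on the Klein bottle, \cf~Definition~\ref{def:sym} for the terminology.

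\begin{theorem}[\cite{SY16}] \label{thm:klein}
If a Finsler Klein bottle~$\K$ admits a soul, soul-switching or rotational symmetry, then $\vol_{HT}(\K) \geq \frac{2}{\pi} \sys(\K)^2$. The constant is sharp.
\end{theorem}

The symmetry assumption was later removed in the thesis of M.~Cossarini~\cite{Co20}, who replaces the metric with a system of curves and simplifies this system combinatorially.

\section{Preliminaries} \label{sec:prelim}

In this section, we fix our conventions and construct the function~$f$.

\medskip

A \emph{Finsler metric} on a surface~$M$ is a function $F:TM \to [0,+\infty)$, smooth off the zero section, which restricts on each tangent plane to a norm whose square has positive definite Hessian away from the origin. Curves are piecewise smooth, and the length of~$\gamma$ is $\ell(\gamma)=\int F(\dot\gamma)$.

We will also use locally bounded Borel fields of seminorms~$G$, for which lengths are defined in the same way. The \emph{dual ball} of~$G$ at~$x$ is
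\[
B_x^*(G)=\{ \xi \in T_x^*M \mid \xi(v) \leq G(v) \text{ for all } v \in T_xM \}.
\]
The \emph{Holmes--Thompson volume} is the measure given in any chart by
\[
\vol_{HT}(A,G)=\frac{1}{\pi} \int_A |B_x^*(G)| \, dx_1 \, dx_2 ,
\]
where $|B_x^*(G)|$ is the area computed in the basis $(dx_1,dx_2)$. We omit~$G$ when it is the given Finsler metric.

A seminorm is the support function of its dual ball. Hence, the dual ball of the maximum of two seminorms is the convex hull of their dual balls. If $G_n$ decreases pointwise to~$G$, then $B_x^*(G)$ is the decreasing intersection of the~$B_x^*(G_n)$. On a compact surface, dominated convergence then yields
\begin{equation} \label{eq:limit}
\vol_{HT}(M,G_n) \to \vol_{HT}(M,G).
\end{equation}

\medskip

Let $(\M,F)$ be a compact Finsler M\"obius band. We write~$C$ for the cylinder that doubly covers it, with the lifted metric, and~$\tau$ for the deck involution. This isometry exchanges the two boundary circles $\partial_-C$ and~$\partial_+C$. An arc with endpoints in~$\partial\M$ can be deformed into~$\partial\M$ exactly when its lift begins and ends on the same circle. Thus, $h(\M)$ is the distance between $\partial_-C$ and~$\partial_+C$.

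\begin{lemma} \label{lem:f}
For every positive $h<h(\M)$, there is a smooth function $f:C \to \R$ such that
\[
f \circ \tau=-f, \qquad |df| \leq F, \qquad f>\tfrac{h}{2} \text{ on } \partial_+C.
\]
\end{lemma}

\begin{proof}
The distance~$u_0$ to~$\partial_-C$ is $1$-Lipschitz, vanishes on~$\partial_-C$ and is at least~$h(\M)$ on~$\partial_+C$. It is a uniform limit of smooth functions~$u$ with $|du| \leq F$. For $u$ close enough to~$u_0$, take $f=\frac{1}{2}(u-u\circ\tau)$.

The approximation is the usual one, \cf~\cite{GW79} for Riemannian metrics, and we recall it. Given $\delta>0$, choose a finite partition of unity~$(\rho_i)$ subordinate to charts in which $F$ is within a factor $1+\delta$ of a constant norm. Mollify~$u_0$ in each chart, with a one-sided kernel in the boundary charts. Near the support of~$\rho_i$, this gives a smooth function~$u_i$, as close to~$u_0$ as we wish, with $|du_i| \leq (1+\delta)^2F$. The differential of $\sum \rho_iu_i$ is $\sum \rho_i \, du_i+\sum (u_i-u_0) \, d\rho_i$, which can therefore be bounded by $(1+\delta)^3F$. Set $u=(1+\delta)^{-3}\sum \rho_iu_i$ and let $\delta$ go to zero.
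\end{proof}

\section{Two volume estimates on Finsler surfaces} \label{sec:estimates}

In this section, $(M,F)$ is any Finsler surface. Both estimates come from inscribing a polygon in the dual ball. The first one bounds the cost of stretching.

\begin{proposition} \label{prop:stretch}
Let $x \in M$, $\xi \in B_x^*(F)$ and $c \geq 1$. The norm $G=\max\{F,c|\xi|\}$ on~$T_xM$ satisfies
\[
|B_x^*(G)| \leq c \, |B_x^*(F)|.
\]
\end{proposition}

\begin{proof}
Write $K=B_x^*(F)$ and $K'=B_x^*(G)=\conv(K \cup \{\pm c\xi\})$. We may assume that $c\xi \notin K$. The boundary of~$K'$ then consists of four segments joining $\pm c\xi$ to points of~$K$, and of two (possibly degenerate) arcs of~$\partial K$. Coning from the origin divides~$K'$ into two sectors of~$K$ and four triangles with vertices $0$, $p$, $\pm c\xi$, where $p \in K$. Each of these triangles contains the triangle with vertices $0$, $p$, $\pm\xi$, which lies in~$K$ and has $1/c$ times its area. So $K$ fills at least a fraction~$1/c$ of every piece.
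\end{proof}

The second one is a coarea inequality. Its proof is the familiar parallelogram argument behind the Finsler version of Besicovitch's inequality.

\begin{proposition} \label{prop:coarea}
Suppose that $M$ has no boundary, and let $f:M \to \R$ be smooth with $|df| \leq F$. Then
\[
\vol_{HT}(M) \geq \frac{2}{\pi} \int \ell\bigl(f^{-1}(t)\bigr) \, dt,
\]
where $t$ runs over the regular values of~$f$.
\end{proposition}

\begin{proof}
Near a point where $df \neq 0$, choose coordinates $(x_1,x_2)$ with $x_2=f$. The dual ball contains~$\pm dx_2$, and also two covectors~$\pm\eta$ with $\eta(\partial_1)=F(\partial_1)$. These four points are the vertices of a parallelogram of area~$2F(\partial_1)$. So the volume element is at least $\frac{2}{\pi} F(\partial_1) \, dx_1 \, dx_2$, where $F(\partial_1) \, dx_1$ is the length element of the level curves. Integrate over $\{df \neq 0\}$, using a partition of unity and Fubini's theorem.
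\end{proof}

\section{Almost extremal metrics} \label{sec:extremal}

In this section, we prove the optimality statement of Theorem~\ref{thm:main}. The metrics are modeled on the sup-norm bands of \cite[\S5 and~\S6]{SY16}.

\medskip

For an integer $n \geq 1$, define a norm on~$\R^2$ by
\begin{equation} \label{eq:norm}
\|(a,b)\|_n^2=\bigl(1-\tfrac{1}{n}\bigr)(a^{2n}+b^{2n})^{1/n}+\tfrac{1}{n}(a^2+b^2).
\end{equation}
Away from the origin, this expression is smooth with positive definite Hessian. The norm~$\|\cdot\|_n$ is at least the sup-norm, agrees with it on both axes, and converges to it as $n \to \infty$.

\begin{proposition} \label{prop:sharp}
Let $s,h>0$. There are Finsler M\"obius bands with systole~$s$ and height~$h$ whose volume is arbitrarily close to $\frac{1}{\pi} s (h+\min\{s,h\})$.
\end{proposition}

\begin{proof}
Let $w:\R \to [\frac12,1]$ be smooth, even, and equal to~$1$ on $[-\frac{s}{2},\frac{s}{2}]$. Consider the quotient of $\R \times [-\frac{h}{2},\frac{h}{2}]$ by $(x,y) \mapsto (x+s,-y)$, with the metric
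\[
F=\|(w(y) \, dx,dy)\|_n \geq \max\{w(y)|dx|,|dy|\}.
\]
Its height is~$h$, realized by the vertical segments.

The loop $\{y=0\}$ has length~$s$. Take any noncontractible loop, based at a point where $|y|$ is maximal. It lifts to a path from $(x,y)$ to $(x+ks,(-1)^ky)$ with $k \neq 0$. If $|k| \geq 2$, or if $|y| \leq \frac{s}{2}$, then $\int w \, |dx| \geq s$ along this path. In the remaining case, $\int |dy| \geq 2|y|>s$. So the systole is~$s$.

As $n \to \infty$, the dual ball tends to $\conv\{\pm w \, dx,\pm dy\}$, and the volume tends to $\frac{2}{\pi} s \int_{-h/2}^{h/2} w$. When $w$ tends to~$\frac12$ outside $[-\frac{s}{2},\frac{s}{2}]$, this integral tends to $\frac12(h+\min\{s,h\})$.
\end{proof}

\section{Systolic inequalities on narrow and wide Finsler M\"obius bands} \label{sec:mobius}

In this section, we establish the inequality~\eqref{eq:main} for all values of~$\lambda$ at once.

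\medskip

Let $(\M,F)$ be a Finsler M\"obius band with systole~$s$. Fix a positive $h<h(\M)$ and a function~$f$ as in Lemma~\ref{lem:f}. Since $f \circ \tau=-f$, both $|f|$ and~$|df|$ are well defined on~$\M$. Set
\[
m=\min\{s,h\} \qquad \text{and} \qquad N=\bigl\{ x \in \M \mid |f|(x) \leq \tfrac{m}{2} \bigr\}.
\]
The set~$N$ is compact and disjoint from~$\partial\M$. Its topology plays no role. We estimate its volume, and then the volume of its complement.

\begin{lemma} \label{lem:inner}
We have $\vol_{HT}(N) \geq \frac{2}{\pi} \, sm$.
\end{lemma}

\begin{proof}
Attach a disk to~$\partial\M$ to form a projective plane. With $c=s/m \geq 1$, define on~$\RP^2$
\[
G=\max\{F,c \, |df|\} \text{ over } N, \qquad G=0 \text{ elsewhere.}
\]

We claim that every noncontractible loop~$\gamma$ of~$\RP^2$ has $G$-length at least~$s$. If $\gamma$ stays in~$N$, this holds because $\gamma$ is noncontractible in~$\M$ and $G \geq F$ along it. Otherwise, base~$\gamma$ at a point outside~$N$. The sphere covering~$\RP^2$ is $C$ with two disks attached. Extend~$f$ continuously to it, with $f \circ \tau=-f$ and $|f|>\frac{h}{2}$ on the disks. Then $\gamma$ lifts to a path from a point~$x$ where $f<-\frac{m}{2}$ to the point~$\tau(x)$, where $f>\frac{m}{2}$. Some subarc runs from the level~$-\frac{m}{2}$ to the level~$\frac{m}{2}$ within $\{|f| \leq \frac{m}{2}\}$, and its $G$-length is at least $cm=s$. This proves the claim.

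To apply Theorem~\ref{thm:ivanov}, we approximate~$G$ from above. Take a Riemannian metric~$g$ on~$\RP^2$, and smooth functions~$\chi_n$ supported in the interior of~$\M$ which decrease to the indicator function of~$N$. Let
\[
G_n^2=\chi_n \bigl( F^{2n}+(c \, |df|)^{2n} \bigr)^{1/n}+\tfrac{1}{n} \, g.
\]
The first term is convex on each tangent plane and smooth off the zero section, so $G_n$ is a Finsler metric. The sequence~$G_n$ decreases to~$G$, and in particular $\sys(\RP^2,G_n) \geq s$. By Theorem~\ref{thm:ivanov}, the limit~\eqref{eq:limit} and Proposition~\ref{prop:stretch},
\[
\frac{2}{\pi} \, s^2 \leq \lim_{n \to \infty} \vol_{HT}(\RP^2,G_n)=\vol_{HT}(N,G) \leq \frac{s}{m} \vol_{HT}(N,F). \qedhere
\]
\end{proof}

\begin{lemma} \label{lem:outer}
We have $\vol_{HT}(\M \setminus N) \geq \frac{1}{\pi} \, s(h-m)$.
\end{lemma}

\begin{proof}
The open set $A=\{\frac{m}{2}<f<\frac{h}{2}\}$ of~$C$ meets neither $\partial C$ nor~$\tau(A)$, and so projects injectively into $\M \setminus N$. By Sard's theorem, almost every $t \in (\frac{m}{2},\frac{h}{2})$ is a regular value. For such~$t$, the level $f^{-1}(t)$ is a finite union of circles which, together with~$\partial_+C$, bounds $\{f \geq t\}$. One of these circles is therefore noncontractible in~$C$. Its projection is noncontractible in~$\M$, so its length is at least~$s$. Proposition~\ref{prop:coarea} gives $\vol_{HT}(A) \geq \frac{2}{\pi} \, s \, \frac{h-m}{2}$.
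\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The two lemmas add up to $\vol_{HT}(\M) \geq \frac{1}{\pi} s(h+m)$. Letting $h$ tend to~$h(\M)$, we obtain~\eqref{eq:main}. Proposition~\ref{prop:sharp} shows that the bound is optimal for each~$\lambda$.
\end{proof}

\begin{remark}
Let $s_-$ and~$s_+$ be the infima of the lengths of the nonorientable loops and of the noncontractible orientable loops of~$\M$. Lemma~\ref{lem:inner} only involves loops of the first kind, and Lemma~\ref{lem:outer} only loops of the second kind. With $m=\min\{s_-,h(\M)\}$, the same proof thus gives
\[
\vol_{HT}(\M) \geq \frac{2}{\pi} \, s_- \, m+\frac{1}{\pi} \, s_+ \, \bigl(h(\M)-m\bigr).
\]
\end{remark}

\section{Systolic inequality on symmetric Finsler Klein bottles} \label{sec:klein}

In this section, we derive Theorem~\ref{thm:klein} from Theorem~\ref{thm:main} by reflecting arcs, as is done in~\cite[\S7]{SY16}.

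\begin{definition} \label{def:sym}
Write $\K=\R^2/\Gamma$, where $\Gamma$ is generated by $\alpha(x,y)=(x+\pi,-y)$ and $\beta(x,y)=(x,y+2b)$ for some $b>0$, and lift the Finsler metric to~$\R^2$. We speak of a \emph{soul symmetry} if the reflection in $\{y=0\}$ is an isometry, of a \emph{soul-switching symmetry} if the reflection in $\{y=\frac{b}{2}\}$ is, and of a \emph{rotational symmetry} if all horizontal translations are.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:klein}]
Let $\sigma=\sys(\K)$ and $\M_t=(\R \times [-t,t])/\langle\alpha\rangle$. The natural map $\M_t \to \K$ preserves lengths and is $\pi_1$-injective, so $\sys(\M_t) \geq \sigma$. Note also that the right-hand side of~\eqref{eq:main} is increasing in $s$ and~$h$.

Suppose that $\K$ has a soul symmetry. A path crossing $\R \times [-b,b]$ splits at a point of $\{y=0\}$ into two subpaths. The shorter one and its mirror image join some point $(x,-b)$ to~$(x,b)$, and so project to a noncontractible loop of~$\K$. Thus $h(\M_b) \geq \sigma$, and $\vol_{HT}(\K)=\vol_{HT}(\M_b) \geq \frac{2}{\pi}\sigma^2$. This covers the rotational case as well, since the reflection in $\{y=0\}$ is the composite of~$\alpha$ with a horizontal translation.

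Suppose that $\K$ has a soul-switching symmetry. A path crossing $\R \times [-\frac{b}{2},\frac{b}{2}]$ and its mirror image join some point $(x,-\frac{b}{2})$ to $(x,\frac{3b}{2})$. Thus $h(\M_{b/2}) \geq \frac{\sigma}{2}$, and $\vol_{HT}(\K)=2\vol_{HT}(\M_{b/2}) \geq \frac{2}{\pi}\sigma^2$.

Finally, for $b=\frac{\pi}{2}$, the constant norms~\eqref{eq:norm} define Klein bottles with all three symmetries. Their systole is~$\pi$ and their volume tends to~$2\pi$, so the constant is sharp.
\end{proof}

\end{document}
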